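\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pu}{\mathcal{R}}
\newcommand{\brank}{\underline{\operatorname{rank}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ct}{ct}

\title{One Run of a Verifier Bounds the Border Rank\\ of a Real Bilinear Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a real bilinear map. Chen \cite{Chen} proved that if a decision tree checks $y=T(u,v)$ in $s$ steps, then $T$ has real border rank at most $30s$. We give a short proof, with $12s$ in place of $30s$. We write one run of the tree as a system of quadratic equations and let $P$ be the sum of their squared residuals. The chain rule then shows that $T$ is infinitesimally close to a linear image of the third derivative of $P$, to which each equation contributes six rank-one terms. The proof uses no measure estimates, no implicit function theorem, and no differentiation of circuits. It also applies to verifiers that receive a real certificate.
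\end{abstract}

{\small\noindent\textbf{Contribution statement.} The main theorem is Chen's. This note contributes the proof, the smaller constant, and the extension to certificates. Borrowed ideas are credited in Section~\ref{sec:prior}. The note was written by an AI system.\par}

\section{Introduction}

A verifier for matrix multiplication receives $A,B,C$ and reports whether $AB=C$. Freivalds showed that randomness lets it do so in quadratic time \cite{Freivalds}. Chen showed that a deterministic verifier over the reals cannot beat the exponent of multiplication itself \cite{Chen}. The idea is that a bilinear map is its own mixed second derivative, so one may hope to recover the map by differentiating the equations that the verifier checks.

The obstacle is that these equations can be degenerate. Chen's example is the condition $(z-uv)^4=0$ on three scalars. It forces $z=uv$, but its first and second derivatives vanish at every solution. Chen therefore perturbs the equations. Most of the work in \cite{Chen} goes into finding points where the perturbed solution is smooth, its Jacobian matrix is invertible, and its second derivatives are nearly correct.

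Can the perturbation be arranged so that none of this needs checking? In the example, choose $z$ to minimize
\[
 \frac{(z-uv)^4}{t}+\frac{(z-w)^2}{2},
\]
where $t>0$ is small and $w\ne uv$ is a new parameter. The minimizer satisfies
\[
 z+\frac{4(z-uv)^3}{t}=w,\qquad
 z=uv+\Bigl(\frac{w-uv}{4}\Bigr)^{1/3}t^{1/3}+\cdots .
\]
Regard $z$ as a formal series in $t$ and differentiate it one coefficient at a time. Since $z$ has constant term $uv$, the series $\partial_u\partial_vz$ has constant term $1$, and there is no error to estimate. Next differentiate the first equation in $w$. This gives $J\,\partial_wz=1$, where $J=1+12(z-uv)^2/t$ is the Jacobian. So the extra parameter supplies the inverse of $J$.

The general proof makes the same two observations. To keep the rank count short, we treat every intermediate value of the verifier as an unknown. The polynomial to be differentiated is then a sum of terms $(ab-c)^2$ with $a,b,c$ affine, and we can handle one term at a time.

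\section{Model and notation}\label{sec:model}

\paragraph{Decision trees.} We use the model of \cite{Chen}. A real decision tree is finite and works on its real inputs and on arbitrary real constants. A step applies one of $+,-,\times,/$ to two available values, compares two values, or tests the sign of one. No input may lead to a division by zero. Each leaf accepts or rejects. The cost is the largest number of steps taken on any input.

\paragraph{Rank and border rank.} The coefficients of a bilinear map $T:\R^p\times\R^q\to\R^m$ are defined by $T_k(u,v)=\sum_{i,j}T_{ijk}u_iv_j$. A tensor $S$ has rank at most $r$ over a field if $S_{ijk}=\sum_{l=1}^rA_{li}B_{lj}C_{lk}$ with all factors in that field. The real border rank $\brank T$ is at most $r$ if real tensors of real rank at most $r$ come arbitrarily close to $T$. The complex border rank $\brank_\C T$ is defined with complex tensors, so $\brank_\C T\le\brank T$. We write $M_n$ for $n\times n$ matrix multiplication and $\omega_\C=\inf\{\tau:\rank_\C M_n=O(n^\tau)\}$.

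\paragraph{Puiseux series.} Let $\Pu=\bigcup_{d\ge1}\R((t^{1/d}))$ be the field of formal real Puiseux series. A series is positive if its lowest nonzero coefficient is positive. The first of our two textbook tools is the following \cite[Chapter~2]{BPR}.
\begin{quote}
\emph{Transfer.} The field $\Pu$ is real closed. Hence, by the Tarski--Seidenberg principle, a first-order sentence about ordered fields with real parameters holds in $\R$ if and only if it holds in $\Pu$.
\end{quote}
Call a series \emph{bounded} if its absolute value is at most some real number. Equivalently, it contains no negative power of $t$. The constant term $\ct$ is a ring homomorphism from the bounded series to $\R$. A bounded series $a$ satisfies $|a-\ct a|<\varepsilon$ for every real $\varepsilon>0$.

\paragraph{Derivations.} A derivation of a field is an additive map $\delta$ from the field to itself with $\delta(ab)=a\,\delta b+b\,\delta a$. The second tool is the following \cite[Chapter~VIII, \S5]{Lang}.
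\begin{quote}
\emph{Extension.} Let $x_1,\dots,x_d\in\R$ be algebraically independent over a subfield $K$. Each derivation $\partial/\partial x_i$ of $K(x_1,\dots,x_d)$ extends to a derivation $\delta$ of $\R$.
\end{quote}
We let such a $\delta$ act on $\Pu$ by $\delta\sum_\nu c_\nu t^\nu=\sum_\nu(\delta c_\nu)t^\nu$. This is a derivation of $\Pu$, because each coefficient of a product is a finite sum of products of coefficients. It vanishes on $K$ and on all powers of $t$. If $a$ is bounded, then so is $\delta a$, and
\begin{equation}\label{eq:ct}
 \ct(\delta a)=\delta(\ct a).
\end{equation}
For a polynomial $G$, write $D^eG(\xi)$ for the symmetric $e$-linear form of its partial derivatives of order $e$ at $\xi$. If $G$ has coefficients in $K$, the Leibniz rule gives the chain rule $\delta\bigl(G(\xi)\bigr)=DG(\xi)[\delta\xi]$, where $\delta$ acts on vectors entrywise. We never need derivations to be continuous or to commute with each other.

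\section{Main results}

\begin{theorem}[Main theorem; Chen \cite{Chen} with $30s$]\label{thm:main}
If $T:\R^p\times\R^q\to\R^m$ is bilinear and some real decision tree of cost $s$ accepts exactly the real triples $(u,v,y)$ with $y=T(u,v)$, then
\[
 \brank_\C T\le\brank T\le12s .
\]
That is, there are real tensors of real rank at most $12s$ converging coefficientwise to $T$.
\end{theorem}

A tree verifies $T$ \emph{with certificates} if it has additional real inputs $\sigma$, and $y=T(u,v)$ holds exactly when the tree accepts $(u,v,y,\sigma)$ for some $\sigma$.

\begin{corollary}[of the proof]\label{cor:cert}
Theorem~\ref{thm:main} also holds for verification with certificates. With or without certificates, verifying $n\times n$ real matrix products costs at least $n^{\omega_\C}/12$, and the exponent $\omega_\C$ is optimal.
\end{corollary}

\section{Proof of the main theorem}

We turn one run into equations, solve them up to an infinitesimal error, and compute the mixed derivative of the solution in two ways. The first shows that it is close to $T$. The second bounds its rank.

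\subsection{Quadratic equations for one run}\label{sec:run}

Let $K\subset\R$ be the field generated by the coefficients of $T$ and the constants of the tree. It is countable, so we can fix real numbers
\[
 u_1,\dots,u_p,\qquad v_1,\dots,v_q,\qquad w_1,\dots,w_m
\]
that are algebraically independent over $K$. Run the tree on $(u,v,T(u,v))$. It accepts within $s$ steps.

Represent the three input groups by variables $U$, $V$, and $(Z_1,\dots,Z_m)$. Translate each step of the run by the table below. Here $a,b$ are constants or earlier variables, and $c,d,e$ are new variables. For a comparison, we record how the two values were ordered in this run, calling the larger one $a$. A sign test is a comparison with $0$.
\[
\begin{array}{l|l}
 \text{step}&\text{equations}\\ \hline
 c:=a\pm b&(a\pm b)\cdot1=c\\
 c:=a\times b&a\cdot b=c\\
 c:=a/b&b\cdot d=1,\quad a\cdot d=c\\
 \text{comparison with }a=b&a\cdot1=b\\
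 \text{comparison with }a>b&d\cdot d=a-b,\quad d\cdot e=1
\end{array}
\]
Append all new variables to form $Z=(Z_1,\dots,Z_N)$. We obtain $r\le2s$ equations $a_lb_l=c_l$, where $a_l,b_l,c_l\in K[U,V,Z]$ have degree at most one. Put
\[
 P=\sum_{l=1}^r(a_lb_l-c_l)^2 .
\]
The run gives a point $z^*\in\R^N$ with $P(u,v,z^*)=0$. Conversely, any real zero $z$ of $P(u,v,\cdot)$ satisfies every equation. By induction on the steps, the input $(u,v,(z_1,\dots,z_m))$ then takes the same path and is accepted. Since the tree is correct,
\begin{equation}\label{eq:sound}
 z\in\R^N,\quad P(u,v,z)=0\qquad\Longrightarrow\qquad z_k=T_k(u,v)\quad(1\le k\le m).
\end{equation}

\subsection{An infinitesimal perturbation}

Set $w=(w_1,\dots,w_m,0,\dots,0)\in\R^N$ and
\[
 E_t(Z)=t^{-1}P(u,v,Z)+\tfrac12\|Z-w\|^2 .
\]
For real $t>0$ this polynomial tends to infinity with $\|Z\|$, so it attains a minimum on $\R^N$. Thus the sentence ``for every $t>0$ there is $z$ with $\nabla E_t(z)=0$ and $E_t(z)\le E_t(z^*)$'' holds in $\R$. By transfer it holds in $\Pu$. Taking $t$ to be the series variable, we get $z\in\Pu^N$ such that, with $\xi=(u,v,z)$ and $P_h=\partial P/\partial Z_h$,
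\begin{gather}
 z_h+t^{-1}P_h(\xi)=w_h\qquad(1\le h\le N),\label{eq:crit}\\
 t^{-1}P(\xi)+\tfrac12\|z-w\|^2\le\tfrac12\|z^*-w\|^2 .\label{eq:bound}
\end{gather}
Both terms on the left of \eqref{eq:bound} are nonnegative, and the right side is real. Hence $t^{-1}P(\xi)$ and all $z_h$ are bounded. It follows that $P(u,v,\ct z)=\ct P(\xi)=0$. By \eqref{eq:sound}, $\ct z_k=T_k(u,v)$ for $k\le m$.

Extend the derivations $\partial/\partial u_i$, $\partial/\partial v_j$, $\partial/\partial w_k$ of $K(u,v,w)$ to derivations $\alpha_i$, $\beta_j$, $\gamma_k$ of $\Pu$ as in Section~\ref{sec:model}. Define a tensor over $\Pu$ by
\[
 S_{ijk}=\alpha_i\beta_jz_k\qquad(i\le p,\ j\le q,\ k\le m).
\]
Its entries are bounded, and \eqref{eq:ct} gives
\begin{equation}\label{eq:limit}
 \ct S_{ijk}=\alpha_i\beta_j\,T_k(u,v)=T_{ijk}.
\end{equation}

\subsection{A rank bound from the third derivative}

Let $J$ be the Hessian of $E_t$ at $z$. It is the symmetric matrix $I+t^{-1}\bigl((\partial P_h/\partial Z_g)(\xi)\bigr)_{h,g}$. Apply $\gamma_k$ to \eqref{eq:crit}. Since $\gamma_k\xi=(0,0,\gamma_kz)$ and $\gamma_kw$ is the unit vector $e_k$, we get
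\[
 J\,\gamma_kz=e_k .
\]
Now apply $\beta_j$ and then $\alpha_i$ to \eqref{eq:crit}. Since $\beta_jw=0$ and $\alpha_i\beta_j\xi=(0,0,\alpha_i\beta_jz)$, we get
\[
 (J\,\alpha_i\beta_jz)_h=-t^{-1}D^2P_h(\xi)[\alpha_i\xi,\beta_j\xi].
\]
The symmetry of $J$ combines these two equations into
\begin{equation}\label{eq:key}
 S_{ijk}=(J\,\gamma_kz)\cdot(\alpha_i\beta_jz)=(\gamma_kz)\cdot(J\,\alpha_i\beta_jz)
 =-t^{-1}D^3P(\xi)[\alpha_i\xi,\beta_j\xi,\gamma_k\xi].
\end{equation}

Consider one summand $f^2$ of $P$, where $f=ab-c$ with $a,b,c$ affine. As $D^3f=0$, at the point $\xi$ we have
\begin{align*}
 \tfrac12D^3(f^2)[X,Y,W]&=Df[X]\,D^2f[Y,W]+Df[Y]\,D^2f[X,W]+Df[W]\,D^2f[X,Y],\\
 D^2f[X,Y]&=Da[X]\,Db[Y]+Db[X]\,Da[Y].
\end{align*}
So $D^3(f^2)$ is a sum of six products of a linear form in $X$, one in $Y$, and one in $W$. In \eqref{eq:key} the first argument depends only on $i$, the second only on $j$, and the third only on $k$. Therefore $S$ has rank at most $6r\le12s$ over $\Pu$.

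Fix a real $\varepsilon>0$. By \eqref{eq:limit}, a decomposition of $S$ shows that the sentence
\[
 \exists\,(A_{li}),(B_{lj}),(C_{lk})\quad\bigwedge_{i,j,k}\ \Bigl|\,T_{ijk}-\sum_{l=1}^{12s}A_{li}B_{lj}C_{lk}\Bigr|<\varepsilon
\]
holds in $\Pu$. By transfer it holds in $\R$. Since $\varepsilon$ was arbitrary, $\brank T\le12s$. \qed

\section{Certificates and the verification exponent}

The proof never required $P(u,v,\cdot)$ to have only one zero, or isolated zeros. It required only that all real zeros agree in their first $m$ coordinates. The other coordinates can therefore hold a certificate.

\begin{proof}[Proof of Corollary~\ref{cor:cert}]
In Section~\ref{sec:run}, run the tree with a certificate that makes it accept $(u,v,T(u,v))$, and include a variable in $Z$ for each entry of the certificate. The run again gives a zero $z^*$. Any real zero gives an accepted input together with its certificate, so \eqref{eq:sound} holds. The rest of the proof does not refer to the tree.

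Bini's theorem states that $n^{\omega_\C}\le\brank_\C M_n$ \cite{Bini}; see \cite[Chapters~15 and~20]{BCS} for border rank defined by limits. Taking $T=M_n$ gives $n^{\omega_\C}\le12s$. In the other direction, a tree can compute the product in $O_\varepsilon(n^{\omega_\C+\varepsilon})$ steps for any $\varepsilon>0$, storing real and imaginary parts separately, and then make $n^2$ comparisons.
\end{proof}

\section{Prior work and scope}\label{sec:prior}

The closest work is \cite{Chen}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know, and which traces the question to B\"urgisser, Karpinski, and Lickteig. We keep its plan of forming a sum of squares along an accepting path, perturbing a minimizer, and reading $T$ from a mixed derivative. For a single output, B\"urgisser had already bounded approximative complexity in terms of the cost of deciding the graph, using a formal perturbation to overcome high multiplicity \cite[Section~3.2]{Bur}. He notes that the method also appears in unpublished work of Lickteig.

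The other devices are classical as well. Giving each step of a tree its own variable is Ben-Or's encoding \cite{BenOr}. Algebraically independent inputs are a standard way to select a generic path. The function $E_t$ is a quadratic penalty in the sense of Courant \cite{Courant}. Taking critical points of an infinitesimal deformation over Puiseux series is routine in real algebraic geometry \cite{BPR}. Identity~\eqref{eq:key} is a case of Wigner's $2n+1$ rule in perturbation theory, by which third derivatives of a critical value require only first derivatives of the critical point; see \cite{GV}.

Together these devices shorten each of the four stages of Chen's proof.
\begin{enumerate}
\item A single run and the global implication \eqref{eq:sound} replace the open region of inputs and the nested boxes.
\item Any solution of \eqref{eq:crit} and \eqref{eq:bound} will do. The lexicographic selection, uniform convergence, the theorems of Sard and Fubini, the implicit function theorem, and the semialgebraic $C^2$ decomposition all drop out.
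\item The identity \eqref{eq:ct} replaces the lemma bounding the measure of the set where derivatives are large.
\item The third derivative of $(ab-c)^2$ replaces the Baur--Strassen transformation and the subsequent expansion of the circuit gate by gate.
\end{enumerate}
Both proofs rely on Tarski--Seidenberg. The two facts we use in addition are that $\Pu$ is real closed and that derivations extend in characteristic zero.

Like Chen's theorem, the result concerns border rank and makes no claim about exact rank. The order of $\R$ is used in the sum of squares and in the minimization, so the argument does not address fields of fixed positive characteristic.

\end{document}
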